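\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ph}{\mathbf{PH}_0}
\newcommand{\Em}{\mathbf{e}}
\newcommand{\rt}{\mbox{\textsf{\textbf{N}}}}
\newcommand{\lt}{\reflectbox{\rt}}

\title{Brownian Barcodes: Short Proofs for Chirality and Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Baryshnikov's theorems on the persistence diagram of Brownian motion with drift. The harmonic excess of one chirality over the other follows by deleting the lowest peak of a finite sequence. The 2-point correlation function follows by asking which of two downcrossings ends first. The first argument also shows that the chiralities are conditionally independent, which gives their joint distribution. The second extends to nested intervals.
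\end{abstract}

\section{Introduction}
Persistent homology pairs the local maxima of a function of one variable with its local minima. Each pair gives a bar, and each bar has a \emph{chirality}, \rt\ or \lt, according to whether the maximum or the minimum comes first. For Brownian motion with positive drift the statistics of these bars can be found exactly.

This was done by Baryshnikov \cite{B}, who names three main results: the intensity of the diagram $\ph$, the expected excess of \rt's over \lt's, and the 2-point correlation function for non-nested intervals. We prove all three, as Proposition \ref{prp:intensity} and Theorems \ref{thm:chir} and \ref{thm:corr}. The intensity already has a short proof, which we keep. The simplification is in the two theorems, for which we know of no earlier proofs other than those in \cite{B}.

For the excess, \cite{B} fixes the rank of a maximum and partitions pairs of permutations according to the walls of that maximum. An involution cancels each class except one, and what remains is a count of records. We use instead a single induction, whose step is the count $k^2=\binom{k+1}{2}+\binom{k}{2}$. It also gives the joint law of the numbers of \rt's and \lt's, asked for in \cite[Section 6]{B}.

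For the correlations, \cite{B} lifts the path to a product of finite automata. It then solves six linear equations for a generating function in two variables, and differentiates the logarithm of the solution. We obtain the covariance directly, from two applications of the strong Markov property. No automata, linear systems, generating functions or two-sided exit probabilities are needed.

Several ingredients are borrowed. That bars are counted by crossings is known \cite{CD,B,P}, and has an older counterpart for the rainflow cycles of fatigue analysis \cite{R}. The reduction to two independent random rankings is from \cite{B}. Deleting a peak with an adjacent valley is the basic step of rainflow counting (see \cite{BDK}). The reverse step, attaching bars in order of decreasing death, is how Curry \cite{C} counts the merge trees with a given barcode. Computing a second moment by ordering pairs of times is Kac's method (see \cite{FP}). We prove what we use of these ideas, and assume only textbook properties of Brownian motion.

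Section \ref{sec:bars} is deterministic, and reduces the bars over an interval to a finite sequence. Section \ref{sec:brown} counts them for Brownian motion. Sections \ref{sec:chir} and \ref{sec:corr} prove the two theorems, and can be read in either order. The Appendix treats nested intervals, a case deferred in \cite{B}.

\section{Persistent Homology and Zigzags}\label{sec:bars}
\subsection{The Elder Rule and Chirality}
Let $f:\Real\to\Real$ be continuous, with $f(t)\to\pm\infty$ as $t\to\pm\infty$. Assume that $f$ is \emph{generic}: distinct local maxima have distinct values, and so do distinct local minima.

We describe the bars by the Elder Rule \cite{EH}. From a local maximum $t$, go left until $f$ exceeds $f(t)$, or forever if it never does. Let $L(t)\geq-\infty$ be the infimum of the values met. Define $R(t)$ in the same way, going right. These are the birth levels of the two sublevel components that merge at $t$, and the younger one dies.

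\begin{dfn}
The \emph{bar} of $t$ is $[\max(L(t),R(t)),\,f(t)]$. It is an \rt\ if $R(t)>L(t)$, so that its minimum comes after its maximum, and an \lt\ otherwise. A bar \emph{straddles} $[b,d]$ if it contains $[b,d]$. The \emph{diagram} $\ph$ is the measure with a unit mass at the pair of endpoints of each bar.
\end{dfn}

The infinite bar has no chirality and is never counted.

\subsection{Bars and Descents}
Fix $b<d$. Put $\tau_0=-\infty$ and, for $i\geq1$,
\[
\sigma_i=\inf\{t>\tau_{i-1}:f(t)=d\},\qquad \tau_i=\inf\{t>\sigma_i:f(t)=b\},
\]
with $\inf\emptyset=\infty$. The $i$-th \emph{descent} of $[b,d]$ is \emph{under way} during $[\sigma_i,\tau_i)$. It is \emph{completed} at $\tau_i$ if that time is finite. Thus
\begin{equation}\label{eq:underway}
f>b\ \text{ while a descent is under way},\qquad f<d\ \text{ at all other times}.
\end{equation}
The number $W=W(b,d)$ of completed descents (the windings of \cite{B}) is finite, by uniform continuity on compact intervals. For $1\leq i\leq W$ let
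\[
y_i=\max_{[\sigma_i,\tau_i]}f,\qquad x_i=\min_{[\tau_i,\sigma_{i+1}]}f.
\]
When $W=k$ we obtain a sequence
\begin{equation}\label{eq:zigzag}
x_0=-\infty,\ y_1,\ x_1,\ \ldots,\ y_k,\ x_k,
\end{equation}
in which every \emph{peak} $y_i$ is above every \emph{valley} $x_j$. We retain only the order relations among its terms, and call it a \emph{zigzag of size $k$}. There are $(k!)^2$ zigzags of size $k$, one for each pair of rankings of $y_1,\ldots,y_k$ and of $x_1,\ldots,x_k$.

The Elder Rule applies to zigzags as well. On each side, a peak \emph{sees} the valleys up to the nearest higher peak, or to the end of the sequence. It is an \rt\ if the lowest valley it sees is on its left, and an \lt\ otherwise.

\begin{lem}\label{lem:zigzag}
Exactly $W$ bars straddle $[b,d]$. They die at $y_1,\ldots,y_W$, and have the chiralities of these peaks in \eqref{eq:zigzag}.
\end{lem}
\begin{proof}
The bar of $t$ straddles $[b,d]$ exactly when $f(t)\geq d$ and, on both sides of $t$, the function falls to $b$ before it exceeds $f(t)$. This says that $t$ is the highest point of a bounded component of $\{f>b\}$ that reaches $d$. Those components are the ones ending at $\tau_1,\ldots,\tau_W$, and their heights are $y_1,\ldots,y_W$.

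Let $t$ be such a point, of height $y_i$. By \eqref{eq:underway}, $f$ exceeds $y_i$ only during descents, and takes values $\leq b$ only outside them. So $L(t)$ and $R(t)$ are the lowest valleys that $y_i$ sees on its left and on its right.
\end{proof}

The rank of $H_0(\{f\leq b\})\to H_0(\{f<d\})$ is $W+1$, with one generator for each valley. So the lemma also confirms that our bars are the finite bars of persistent homology.

\section{The Diagram of Brownian Motion with Drift}\label{sec:brown}
From now on $f(t)=B_t+mt$ for $t\geq0$, where $B$ is a standard Brownian motion and $m>0$. As in \cite{B}, we consider intervals with $0<b<d$. We put $f(t)=t$ for $t<0$. This implements the convention of \cite[Sections 2.4 and 4.2]{B} that the path is lowest at its left end.

\begin{rem}
The convention does not affect the number of bars straddling $[b,d]$, since $f(0)<b$. It is needed for the chirality theorem, here and in \cite{B}. Without it $x_0$ would be finite, and a single straddling bar would be an \lt\ with positive probability.
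\end{rem}

Almost surely $f$ is generic. Indeed, the maxima over two disjoint compact intervals in $[0,\infty)$ differ by the Gaussian increment across the gap plus an independent variable. The same holds for minima, and it suffices to consider intervals with rational ends.

\subsection{Counting Descents}
Write
\[
\Em(s)=e^{-2ms},\qquad q=\Em(d-b),\qquad n=\frac{q}{1-q}.
\]
Started at $x$, the process almost surely hits every higher level. It hits a level $b<x$ with probability $\Em(x-b)$, by optional stopping for the martingale $\Em(f(t))$.

\begin{lem}\label{lem:future}
We have $\prob(W\geq k)=q^k$, and so $\ex W=n$. Given the past at a stopping time $T$, on the event $T<\infty$, the mean number of descents completed after $T$ is
\[
\begin{cases}
n&\text{if no descent is under way at }T,\\
\Em(f(T)-b)\,(1+n)&\text{if a descent is under way at }T.
\end{cases}
\]
\end{lem}
\begin{proof}
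We use the strong Markov property. If no descent is under way, then $f<d$. The next descent is then sure to start, and is completed with probability $q$, after which the situation repeats. This gives the law of $W$ and the first case. A descent under way at $T$ is completed with probability $\Em(f(T)-b)$, and then the first case applies.
\end{proof}

\subsection{Intensity Measure}
Let $D=-\partial_b\partial_d$. For a rectangle $S=(b,b']\times[d,d')$ with $0<b<b'<d<d'$, Lemma \ref{lem:zigzag} gives
\begin{equation}\label{eq:rect}
\ph(S)=W(b',d)-W(b,d)-W(b',d')+W(b,d').
\end{equation}
For a smooth function $F$ in place of $W$, the right side is $\int_S DF$. So we pass from moments of $W$ to densities by applying $D$. We need only the rule
\begin{equation}\label{eq:D}
D\,\Em(\alpha d-\beta b)=4m^2\alpha\beta\;\Em(\alpha d-\beta b).
\end{equation}
We apply it termwise to geometric series, which converge locally uniformly with all their derivatives.

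\begin{prp}[{\cite[Proposition 3.3]{B}}]\label{prp:intensity}
On $0<b<d$ the measure $\ex\ph$ has density
\[
\mu(b,d)=\frac{4m^2q(1+q)}{(1-q)^3}.
\]
\end{prp}
\begin{proof}
The density is $D\,\ex W=D\sum_{k\geq1}q^k=4m^2\sum_{k\geq1}k^2q^k$.
\end{proof}

\section{Chiralities of Brownian Bars}\label{sec:chir}
\subsection{The Zigzag is Uniform}
\begin{lem}\label{lem:uniform}
Given $W=k$, all zigzags of size $k$ are equally likely.
\end{lem}
\begin{proof}
Let $\prob_x$ be the law of the process started at $x$, and $T_a$ its hitting time of $a$. By the strong Markov property at $\sigma_1,\tau_1,\ldots,\sigma_{k+1}$, the probability that $W=k$ and that $y_i\in Y_i$, $x_i\in X_i$ for $1\leq i\leq k$ is
\[
(1-q)\prod_{i=1}^k\prob_d\Big(T_b<\infty,\ \max_{[0,T_b]}f\in Y_i\Big)\;\prob_b\Big(\min_{[0,T_d]}f\in X_i\Big).
\]
This is symmetric in the Borel sets $Y_i$, and separately in the $X_i$. There are no ties, so all pairs of rankings are equally likely.
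\end{proof}

\subsection{Deleting the Lowest Peak}
Let $|\rt|$ and $|\lt|$ be the numbers of bars of each chirality that straddle $[b,d]$. Formula \eqref{eq:harmonic} below is \cite[Theorem 4.4]{B}.

\begin{thm}\label{thm:chir}
Condition on there being $k$ bars straddling $[b,d]$, and list them in order of decreasing death. Their chiralities are independent, and the $j$-th bar is an \rt\ with probability $(j+1)/(2j)$. In particular,
\begin{equation}\label{eq:harmonic}
\ex\big(|\rt|-|\lt|\ \big|\ W=k\big)=1+\frac12+\cdots+\frac1k.
\end{equation}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:zigzag} and \ref{lem:uniform} we may work with a uniform zigzag of size $k$. There is nothing to prove for $k=0$. For $k\geq1$, delete the lowest peak $y$ together with the higher of its two neighbours, $x'$. On a given side, any other peak sees both of these neighbours or neither. Hence its chirality does not change.

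Now count the ways to undo the deletion, given the zigzag of size $k-1$. First choose the number $r\in\{1,\ldots,k\}$ of its valleys, $x_0$ included, that are to lie below $x'$. Then choose one of these $r$ valleys, $x$, as the other neighbour of $y$, and replace it by
\[
x,\,y,\,x'\quad(\text{so that $y$ is an }\rt)\qquad\text{or by}\qquad x',\,y,\,x\quad(\text{so that $y$ is an }\lt).
\]
The only restriction is that $x_0$ must stay first. So there are $\sum_r r=\binom{k+1}{2}$ ways to insert an \rt, and $\sum_r(r-1)=\binom{k}{2}$ ways to insert an \lt, making $k^2$ in all.

These numbers do not depend on the smaller zigzag. Therefore the smaller zigzag is uniform and independent of the chirality of $y$, which is \rt\ with probability $\binom{k+1}{2}/k^2=(k+1)/(2k)$. Induction gives the first claim. The $j$-th bar then contributes $\frac{j+1}{2j}-\frac{j-1}{2j}=\frac1j$ to \eqref{eq:harmonic}.
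\end{proof}

\begin{cor}
The unconditional mean excess is $-\log(1-q)$. The joint law of the two counts is given, for $0<u,v\leq1$, by
\[
\ex\Big[u^{|\rt|}\,v^{|\lt|}\Big]=(1-q)\Big(1-q\,\frac{u+v}{2}\Big)^{-2u/(u+v)}.
\]
\end{cor}
\begin{proof}
The mean excess is $\sum_{j\geq1}\prob(W\geq j)/j=\sum_{j\geq1}q^j/j$. Put $s=(u+v)/2$ and $a=(u-v)/(u+v)$. The $j$-th bar contributes the factor $s(j+a)/j$ to the generating function. The latter is therefore $(1-q)\sum_{k\geq0}\binom{k+a}{k}(qs)^k=(1-q)(1-qs)^{-1-a}$.
\end{proof}

\section{Pairs of Descents and the Correlation Function}\label{sec:corr}
Take intervals $I_1=[b_1,d_1]$ and $I_2=[b_2,d_2]$, and write $W_i,q_i,n_i$ for the quantities attached to $I_i$. In this section the intervals are \emph{non-nested}: $0<b_1<b_2$ and $d_1<d_2$. They may or may not overlap.

\subsection{Which Descent Ends First}
\begin{prp}\label{prp:cov}
For non-nested intervals,
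\[
\cov(W_1,W_2)=\frac{\Em(d_2-b_1)}{(1-q_1)(1-q_2)}.
\]
\end{prp}
\begin{proof}
The product $W_1W_2$ counts pairs of completed descents, one of each interval. The two end at different times, as $b_1\neq b_2$. We count each pair at the earlier of these stopping times, using Lemma \ref{lem:future}.

When a descent of $I_1$ ends, the path is at $b_1<b_2$, so no descent of $I_2$ is under way. On average $n_2$ descents of $I_2$ are completed later.

When a descent of $I_2$ ends, the path has come from $d_2>d_1$ to $b_2$ without touching $b_1$, so a descent of $I_1$ is under way. On average $\Em(b_2-b_1)(1+n_1)$ descents of $I_1$ are completed later.

The mean numbers of times of these two kinds are $n_1$ and $n_2$. Hence
\[
\ex[W_1W_2]=n_1n_2+n_2\,\Em(b_2-b_1)(1+n_1).
\]
The last term is the stated covariance.
\end{proof}

\subsection{The Density}
As in \cite{B}, the \emph{2-point correlation function} $\mu_2$ is the density of the covariance. That is,
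\[
\cov\big(\ph(S_1),\ph(S_2)\big)=\int_{S_1\times S_2}\mu_2
\]
for disjoint rectangles $S_1,S_2$. The second factorial moment then has density $\mu(b_1,d_1)\mu(b_2,d_2)+\mu_2$.

\begin{thm}[{\cite[Theorem 5.7]{B}}]\label{thm:corr}
For non-nested intervals,\footnote{In the arXiv version of \cite{B}, the first display of this formula lacks a factor $2m$ in the exponent of its numerator. The forms given here are those displayed directly after it.}
\[
\mu_2(b_1,d_1;b_2,d_2)=\frac{64m^4\,q_1q_2\,\Em(d_2-b_1)}{(1-q_1)^3(1-q_2)^3}
=\mu(b_1,d_1)\,\mu(b_2,d_2)\,\frac{4\,\Em(d_2-b_1)}{(1+q_1)(1+q_2)}.
\]
\end{thm}
\begin{proof}
By \eqref{eq:rect} and bilinearity, $\mu_2=D_1D_2\cov(W_1,W_2)$ on the open set of non-nested pairs, where $D_i$ acts on $(b_i,d_i)$. Proposition \ref{prp:cov} can be written as
\[
\cov(W_1,W_2)=\sum_{i,j\geq0}\Em\big(id_1-(i+1)b_1\big)\;\Em\big((j+1)d_2-jb_2\big).
\]
So \eqref{eq:D} gives
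\[
\mu_2=16m^4\,\Em(d_2-b_1)\sum_{i\geq0}i(i+1)q_1^i\;\sum_{j\geq0}j(j+1)q_2^j.
\]
It remains to use $\sum_{i\geq0}i(i+1)q^i=2q/(1-q)^3$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item The proof of Theorem \ref{thm:chir} never uses the values of the hitting probabilities. It applies to any continuous time-homogeneous strong Markov process that starts below $b$, tends to $+\infty$ and has generic paths.
\item The automata of \cite{B} yield the whole joint generating function of $W_1$ and $W_2$. The correlation function does not require it, and we have not rederived it.
\end{itemize}

\section*{Appendix: Nested Intervals}
Nothing above depends on this appendix. Let $0<b_1<b_2<d_2<d_1$. We show that
\begin{equation}\label{eq:nested}
\cov(W_1,W_2)=\frac{q_1\big(1+q_2-\Em(d_1-b_2)-\Em(d_2-b_1)\big)}{(1-q_1)^2(1-q_2)}.
\end{equation}
As before, $\mu_2$ is obtained from this by applying $D_1D_2$.

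Only one step in the proof of Proposition \ref{prp:cov} changes. A descent of $I_2$ may now end while no descent of $I_1$ is under way. Let $A$ be the mean number of descents of $I_2$ that end while a descent of $I_1$ is under way. Counting pairs as before gives
\[
\cov(W_1,W_2)=A\,\Em(b_2-b_1)(1+n_1)+(n_2-A)\,n_1.
\]

To find $A$, take for each descent of $I_1$ the number of descents of $I_2$ completed after its start, and subtract the number completed after its end. There are $W_1+1$ starts, and at each the path is at $d_1$ with a descent of $I_2$ under way. There are $W_1$ ends, and at each no descent of $I_2$ is under way. By Lemma \ref{lem:future},
\[
A=(1+n_1)\,\Em(d_1-b_2)(1+n_2)-n_1n_2=\frac{\Em(d_1-b_2)-q_1q_2}{(1-q_1)(1-q_2)}.
\]
Substitution gives \eqref{eq:nested}.

\end{document}
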